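# Maximal $k$-Edge-Connected Subgraphs in Weighted Directed Graphs in Almost-Quadratic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In a weighted directed graph, the fastest known way to compute the *maximal $k$-edge-connected subgraphs* is to split along a minimum cut and recurse. This takes $\Omega(mn)$ time in the worst case. Nalam and Saranurak (SODA'23) broke this barrier in undirected graphs with a local cut algorithm, and proposed a directed version of that algorithm as a route to directed graphs.

We break the barrier in weighted directed graphs, for every $k$. Our randomized algorithm takes $\min\{n^{2},m^{7/4}\}\cdot n^{o(1)}$ time, which is almost linear for dense graphs. In the same time we compute the *exact* strength of every edge, and so solve the problem for all $k$ at once.

We also show that the proposed route is closed: the directed local cut problem needs a number of queries exponential in the volume of the cut. Our key observation is that a small cut can nevertheless be found quickly, unless removing it sets off a large cascade of further removals. In that case the cascade pays for a more expensive search.

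## 1 Introduction

Let $G=(V,E,w)$ be a weighted directed graph with $n$ vertices and $m$ edges, and let $\rho_G(X)$ be the total weight of the edges entering $X\subseteq V$. A nonempty set $X\subsetneq V$ is *violating* if $\rho_G(X)<k$, and $G$ is *$k$-edge-connected* if it has no violating set. The *maximal $k$-edge-connected subgraphs* of $G$ are the inclusion-wise maximal vertex sets that induce $k$-edge-connected subgraphs. They partition $V$. For $k=1$ they are the strongly connected components.

The recursive-mincut algorithm finds a violating set $X$ and recurses on $G[X]$ and $G[V\setminus X]$. Its recursion can have depth $\Omega(n)$. So even with the recent almost-linear-time directed minimum cut algorithm of Fleischmann, Li, Saranurak and Wang [FLSW26], it takes $\widehat O(mn)$ time. (The notation $\tilde O$ hides $\mathrm{polylog}(n)$ factors, and $\widehat O$ hides $n^{o(1)}$ factors.)

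Faster algorithms for directed graphs need unit weights and small $k$. Henzinger, Krinninger and Loitzenbauer [HKL15] obtained $\tilde O(n^2)$ time for constant $k$. Chechik et al. [CHI+17] obtained $\tilde O(k^{O(k)}m^{3/2})$, which Forster et al. [FNS+20] improved to $\tilde O(k^{3/2}m^{3/2})$. For undirected graphs, Saranurak and Yuan [SY23] reached almost-linear time for unit weights and small $k$. Nalam and Saranurak [NS23] were the first to handle weights and arbitrary $k$, in $\tilde O(m\min\{m^{3/4},n^{4/5}\})$ time. Their algorithm rests on random contraction and works only in undirected graphs.

**Our Results.** Throughout, weights are positive integers bounded by $\mathrm{poly}(n)$.

**Theorem 1.1.** *There is a randomized algorithm that, given a weighted directed graph and any $k>0$, computes its maximal $k$-edge-connected subgraphs with high probability in $\widehat O(\min\{n^2,m^{7/4}\})$ time.*

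The bound is at most $\widehat O(mn^{6/7})$, so it is polynomially below $mn$ at every density. For dense graphs it improves $\widehat O(n^3)$ to $\widehat O(n^2)$, which is optimal up to the $n^{o(1)}$ factor. We do not reach almost-linear time for sparse graphs.

Following Benczúr and Karger [BK15], the *strength* of an edge is the largest $k$ for which its endpoints lie in the same maximal $k$-edge-connected subgraph.

**Corollary 1.2.** *The exact strengths of all edges of a weighted directed graph can be computed with high probability in $\widehat O(\min\{n^2,m^{7/4}\})$ time.*

The corresponding result of [NS23] is a $(1+\epsilon)$-approximation in undirected graphs.

**Main Technical Contribution: Finding Confined Cuts.** Let $d(v)$ be one plus the number of edges incident to $v$, and let $\mathrm{vol}(X)=\sum_{v\in X}d(v)$. A set is *extreme* if each of its nonempty proper subsets has a strictly larger cut value. Every inclusion-wise minimal violating set is extreme.

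Given a seed in a violating extreme set of volume $\nu$, the undirected local algorithm of [NS23] finds a small violating set in $\tilde O(\nu^3)$ time. Its authors note that a directed version would extend their main theorem to directed graphs. No such version exists.

**Theorem 1.3.** *For infinitely many $n$ there are a parameter $k$, a seed $x$ and a distribution over $n$-vertex directed graphs with the following properties. The seed always lies in a minimal violating set of volume $O(\log n)$. Any algorithm that finds a violating set of at most $n/10$ vertices with probability $2/3$ makes $\Omega(n)$ queries to the adjacency lists and matrix.*

In these instances, removing the violating set makes the whole graph fall apart. We show that a large collapse is the only obstacle to local search.

**Theorem 1.4.** *There is a deterministic algorithm that, given the adjacency lists of $G$, a seed $x$ and parameters $\nu,k$, runs in $\tilde O(\nu^3)$ time and has the following guarantee for some $\nu'=\Theta(\nu\log n)$, provided $\mathrm{vol}(V)\ge\nu'$. It returns either $\bot$ or a violating set that contains $x$ and has volume less than $\nu'$. It does not return $\bot$ if there are sets $S\subseteq D$ such that*

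1. *$S$ is a minimal violating set containing $x$, and $\mathrm{vol}(D)\le\nu$;*
2. *$\rho_{G-D}(X)\ge0.9k$ for every nonempty $X\subseteq V\setminus D$ with $\mathrm{vol}(X)<\nu'$.*

Informally, the effect of removing $S$ is *confined* to $D$. Theorem 1.4 leads to the $\widehat O(m^{7/4})$ bound. The $\widehat O(n^2)$ bound uses a counterpart that needs no seed and takes $\widehat O(n\sigma)$ time when $|D|\le\sigma$ (Lemma 6.3).

**Key Technique: Flows with Tolls.** We send $k$ units of flow to a vertex of $S$ at minimum cost, where the last five percent of each edge's capacity carries a toll. The dual potentials give a chain of nested sets. We prove that one of them lies inside $D$ and contains the heads of most of the weight entering $S$. From that set, $S$ can be enclosed using only constant-factor approximate cut computations.

We build on several earlier ideas. Keeping a few incoming edges per vertex at geometrically growing scales comes from [HKL15]. Alternating local and global searches comes from [CHI+17], as adapted in [NS23]. Adding light edges from a root is standard in local flow and partial sparsification [OZ14, CLN+21]. The recursion on terminals in Lemma 4.3 is modeled on almost-linear-time approximation algorithms for directed minimum cut [Qua26, Mos26].

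**Related Problems.** The *$k$-edge-connected components* are defined by pairwise connectivity in the whole graph, rather than in induced subgraphs. They generally form a coarser partition; see [GKK+26] for recent directed algorithms. The directed minimum cut algorithms of [CLN+21, FLSW26] use arborescences that respect a minimum cut. Our Theorem 4.1 provides similar information about *near*-minimum cuts, and we prove it directly.

**Organization.** Section 2 gives an overview and Section 3 fixes notation. Sections 4 and 5 develop the two tools shared by our algorithms. Section 6 proves the $\widehat O(n^2)$ bound. Section 7 proves Theorem 1.4 and the $\widehat O(m^{7/4})$ bound. Sections 8 and 9 prove Theorem 1.3 and Corollary 1.2.

## 2 Overview of techniques

**The Framework.** We repeatedly remove a violating set, and we try cheap searches before expensive ones. Suppose that the search at scale $\sigma$ fails twice, and let $D$ be the set of vertices removed in between. Then $D$ contains a set $S$ that was violating at the first failure. The second failure certifies that $G-D$ has no small set of cut value much below $k$.

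If $|D|\le\sigma$, then $S$ was confined to a small set at the first failure, and the search would have found it. Hence scale $\sigma$ fails only $O(n/\sigma)$ times, and we can afford $\widehat O(n\sigma)$ time after each failure. The algorithm never needs to know $D$.

**Finding a Confined Cut.** In $\widehat O(n\sigma)$ time we can only work on a sparse approximation of $G$. There $S$ is just one of possibly exponentially many near-minimum cuts. Our goal is therefore to put $S$ inside a set of at most $\sigma$ vertices, where we can afford an exact flow in $G$.

We first cover the near-minimum cuts by regions of small total size, each with a seed. A region may be much larger than $\sigma$. For example, $S$ may receive nearly all its incoming weight from a vertex that has many other dependents. To shrink the region, we search the chain given by the toll flow. For a member of the chain, we delete it and then keep deleting sets of cut value below $k/2$. For the right member, this process stays inside $D$ and absorbs all of $S$.

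**The Lower Bound.** The hard instance is a binary tree with heavy downward edges and geometrically decreasing upward edges. All subtrees containing the root have the same cut value. A small change at one hidden leaf makes the path to that leaf violating.

## 3 Preliminaries

The input has no loops or parallel edges, and we assume $m\ge n/2$ and $k\le\mathrm{poly}(n)$. In recursive calls, the hidden factors and "with high probability" (w.h.p.) refer to the original $n$. We fix $\epsilon=1/\lceil C\log n\rceil$ for a sufficiently large constant $C$; in particular $\epsilon\le1/1000$. Weights in auxiliary graphs become polynomially bounded integers after scaling.

We write $\delta^-(X)$ and $\delta^+(X)$ for the edges entering and leaving $X$. The function $\rho$ is submodular:
$$\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y).$$

A set is *removable* if it is violating in $G$ or in the reverse graph $G^{\mathrm{rev}}$. No $k$-edge-connected subgraph meets both a removable set and its complement. So an algorithm is correct if it splits only along such cuts and outputs only $k$-edge-connected pieces. Single vertices count as $k$-edge-connected.

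A *network* $H$ is a weighted directed graph on a vertex set $V(H)$ together with a *root* $r\notin V(H)$ that has no incoming edges. Its number of vertices and edges is $\|H\|$. For $X\subseteq V(H)$, the value $\rho_H(X)$ includes the edges from $r$. We say that $H$ is *$\kappa$-rooted* if $\rho_H(X)\ge\kappa$ for all nonempty $X\subseteq V(H)$.

For a graph or network $H$, we obtain $H-Z$ by deleting the vertices of $Z$. We obtain the network $H\langle R\rangle$ by merging everything outside $R$ into a root and discarding the edges that enter the root. The second operation preserves $\rho(X)$ for all $X\subseteq R$.

We use two known results.

**Theorem 3.1** ([CKL+22]). *With polynomially bounded integer capacities and costs, an integral minimum-cost flow of given value, or of maximum value, can be computed w.h.p. in almost-linear time.*

Optimal integer dual potentials follow from one near-linear-time shortest path computation in the residual graph [BNW22].

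**Theorem 3.2** ([FLSW26, Theorem 1.1]). *A minimum cut of a weighted directed graph can be computed w.h.p. in almost-linear time.*

By adding heavy edges into $r$, Theorem 3.2 also minimizes $\rho_H$ over the nonempty subsets of $V(H)$.

## 4 Covering near-minimum cuts

The goal of this section is the following theorem.

**Theorem 4.1.** *Given a $k$-rooted network $H$, one can compute in $\widehat O(\|H\|)$ time a list of pairs $(t,R)$ with $t\in R\subseteq V(H)$, such that each vertex lies in $\tilde O(1)$ of the sets $R$. For every fixed nonempty $S$ with $\rho_H(S)\le(1+2\epsilon)k$, w.h.p. some pair satisfies $t\in S\subseteq R$.*

After $k$ units are sent to $t\in S$, almost no residual capacity enters $S$. A random tree grown from $t$ in the residual graph will therefore contain $S$. We show how to do this for many vertices $t$ at once.

### 4.1 Random arborescences

**Lemma 4.2.** *Given a $k$-rooted network $H$, one can w.h.p. sample a spanning arborescence rooted at $r$ in $\widehat O(\|H\|)$ time, so that each edge $e$ is output with probability $O(\log n)\cdot w(e)/k$.*

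*Proof.* We maintain a spanning forest of out-trees, initially without edges, and merge trees in rounds as in Borůvka's algorithm.

In a round, consider each tree $P$ that does not contain $r$, and let $p$ be its top vertex. Compute an acyclic flow $f$ of value $k$ to $p$ in $H\langle P\rangle$. Walk backward from $p$, choosing incoming edges in proportion to their flow. This gives a path that starts in another tree, enters $P$ with its first edge, and ends at $p$. It uses $e$ with probability $f(e)/k\le w(e)/k$. The networks $H\langle P\rangle$ have total size $O(\|H\|)$.

Mark each such tree independently with probability $1/2$; the tree of $r$ is unmarked. If $P$ is marked and its path starts in an unmarked tree, make each path edge the parent edge of its head. Since $p$ is on the path, every vertex of $P$ reaches the path by following parent edges. Thus $P$ joins the unmarked tree.

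Each tree other than that of $r$ is absorbed with probability at least $1/4$, so $O(\log n)$ rounds suffice w.h.p. In each round an edge can be sampled only for the tree containing its head. This gives the probability bound. ∎

### 4.2 Flows with small overlap

A *$t$-flow* is a pair $(f,u)$ with $0\le f\le w$ on edges and $u\ge0$ on vertices, such that for every $v\in V(H)$,
$$f(\delta^-(v))+u(v)-f(\delta^+(v))=\begin{cases}k&v=t,\\0&v\ne t.\end{cases}$$
Thus $u(v)$ units start at $v$ instead of at the root. The $t$-flow *respects* a supply vector $x$ if $u\le x$.

**Lemma 4.3.** *Given a $k$-rooted network $H$, a nonempty $T\subseteq V(H)$ and a positive integer $\Gamma=\tilde O(1)$, one can compute in $\widehat O(\|H\|)$ time a supply $x$ and, for each $t\in T$, a $t$-flow $(f_t,u_t)$ respecting $x$, such that*

1. *$x(V(H))=O(k|T|\log n/\Gamma)$;*
2. *$\sum_t u_t(v)\le\Gamma x(v)$ for every vertex $v$;*
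3. *$\sum_t f_t(e)=O(\Gamma\log n)\cdot w(e)$ for every edge $e$.*

*Proof.* Scale so that the weights and $k$ are integers and $k\ge 2n^2\Gamma$. The supply $x$ is a global variable, initially $1$ at every vertex. Call the following procedure on $(T,E(H))$.

> **Route$(B,A)$**
> 1. Using the edges of $A$, compute a maximum flow $(f,u)$ in which $r$ supplies any amount, each $v$ supplies $u(v)\le x(v)$, and each $t\in B$ absorbs at most $k$. Among these flows, minimize $\sum_e f(e)$.
> 2. Let $W=\{v:u(v)=x(v)\}$, and let $A'$ be the edges of $A$ with head in $W$.
> 3. Increase each $x(v)$ by $\lceil u(v)/\Gamma\rceil$.
> 4. If $B=\{t\}$, output $(f,u)$ as the $t$-flow. Otherwise split $B$ into halves $B_1,B_2$, and call Route$(B_1,A')$ and then Route$(B_2,A')$.

Every edge that carries flow lies in $A'$. Otherwise its head has spare supply, and we could shorten a flow path by starting it there.

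*Correctness.* We show by induction that, at the start of each call, every $t\in B$ has a $t$-flow in $A$ that respects $x$. This holds initially because $H$ is $k$-rooted. Since $x$ only grows, it suffices to find such a flow in $A'$ for the supply before Step 3.

If $t$ absorbs $k$ units in Step 1, take the flow paths that end at $t$. Otherwise $t$ lies on the sink side $X$ of a minimum cut of the flow problem in Step 1. Then $r\notin X$ and $X\subseteq W$. Moreover, $f$ saturates the edges of $A$ that enter $X$ and is zero on those that leave $X$.

Decompose the $t$-flow given by induction into paths. From each path that starts outside $X$, discard everything before its last edge entering $X$. What remains uses only edges with head in $X$ and only supplies in $X$. It requires at most $w(e)=f(e)$ units on each edge $e$ entering $X$. Provide these units by scaling down the initial segments of the paths of $f$ that lead to $e$. Those segments lie outside $X$ and use only supplies outside $X$. Together we obtain a $t$-flow in $A'$ that respects $x$.

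*Bounds.* A call increases $x(V(H))$ by at most $k|B|/\Gamma+n$. There are fewer than $2n$ calls, and the sizes $|B|$ sum to $O(|T|\log n)$. This proves (1). Step 3 gives (2).

Whenever $v\in W$, its supply grows by a factor of at least $1+1/\Gamma$. Since $1\le x(v)\le\mathrm{poly}(n)$, this happens in $O(\Gamma\log n)$ calls. Hence each edge lies in $O(\Gamma\log n)$ of the sets $A'$. This proves (3), and it shows that all flow problems together have size $\tilde O(\|H\|)$. ∎

### 4.3 Proof of Theorem 4.1

Choose $\Gamma=\Theta(\epsilon^{-1}\log^2n)$ and $L=\Theta(\epsilon^{-1}\Gamma\log n)$ with sufficiently large constants. Start with $T=V(H)$ and perform $O(\log n)$ rounds, stopping if $T$ becomes empty. A round consists of three steps.

1. Apply Lemma 4.3 to $T$.
2. Repeat the following $\Theta(\log n)$ times. Assign the vertices of $T$ independently and uniformly to $L$ classes. For each class $B$, let $f=\sum_{t\in B}f_t$. Form $H_B$ by giving each edge $e$ the weight $\max\{w(e)-f(e),0\}$ and, unless $e$ leaves $r$, adding its reverse with weight $f(e)$. Apply Lemma 4.2 to $H_B\langle V(H)\setminus B\rangle$. This yields a forest of $H_B$ whose top vertices are $B\cup\{r\}$. For each $t\in B$, output $(t,R)$, where $R$ is the vertex set of the tree of $t$.
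3. Form a new $T$ by including each $v\in V(H)$ independently with probability $\min\{1,\Theta(\log n)\cdot x(v)/(\epsilon k)\}$.

Lemma 4.2 applies in Step 2. Indeed, a nonempty set $X$ disjoint from $B$ absorbs no flow, so
$$\rho_{H_B}(X)\ge\rho_H(X)-f(\delta^-(X))+f(\delta^+(X))\ge k.$$
We compute $\tilde O(1)$ forests in total, which gives the bounds on time and overlap.

Now fix $S$. By Lemma 4.3(1), the expected size of $T$ at least halves in each round, so w.h.p. $T$ becomes empty. Initially $T$ meets $S$. Whenever $x(S)>\epsilon k$, the next $T$ meets $S$ w.h.p. Hence w.h.p. there is a round in which $x(S)\le\epsilon k$ and $T$ contains a vertex $t\in S$. Fix this round and this $t$.

For $t'\in T$, define
$$a(t')=f_{t'}(\delta^-(S))+u_{t'}(S)=f_{t'}(\delta^+(S))+k\cdot[t'\in S].$$
By Lemma 4.3(2) and (3), $\sum_{t'}a(t')=O(\Gamma\log n)\cdot k$. Let $B$ be the class of $t$ in one repetition. By Markov's inequality, with probability at least $3/4$ we have $\sum_{t'\in B\setminus\{t\}}a(t')\le\epsilon k$. In that event $B\cap S=\{t\}$, and
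$$\rho_{H_B}(S)\le\rho_H(S)-f_t(\delta^-(S))+f_t(\delta^+(S))+\epsilon k=\rho_H(S)-k+u_t(S)+\epsilon k\le4\epsilon k.$$
By Lemma 4.2 and the choice of $\epsilon$, with probability at least $1/2$ no forest edge enters $S$. Then the parent edges lead from every vertex of $S$ to $t$, so $S\subseteq R$. One of the repetitions succeeds w.h.p. ∎

## 5 Flows with tolls

**Definition 5.1.** In a network $H$, a nonempty set $S$ is *confined to* $D$ if $S\subseteq D\subseteq V(H)$, $\rho_H(S)\le(1+2\epsilon)k$, and $H-D$ is $0.9k$-rooted.

Split every edge $e$ of $H$ into a *free part* with capacity $0.95w(e)$ and cost $0$, and a *toll part* with capacity $0.05w(e)$ and cost $1$. Suppose that $k$ units can be sent from $r$ to $t$, and let $f$ be a minimum-cost flow of this value. Let $y$ be optimal integer potentials. That is, $y(r)=0$ and every residual arc $(u,v)$ of cost $c$ satisfies $c+y(u)-y(v)\ge0$. The *chain* of $t$ consists of the sets
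$$X_i=\{v:y(v)\ge i\},\qquad 1\le i\le y(t).$$

**Lemma 5.2.** *If $t\in S$ and $S$ is confined to $D$, then some member $X_i$ of the chain has both of the following properties.*

1. *The edges entering $S$ with head outside $X_i$ have total weight at most $k/4$.*
2. *$X_i\subseteq D$.*

*Proof.* Let $f(e)$ be the total flow on both parts of $e=(u,v)$. Call $e$ *tolled* if $f(e)>0.95w(e)$. The potentials give three facts:

- If $f(e)>0$, then $y(v)\ge y(u)$.
- If $e$ is tolled, then $y(v)>y(u)$.
- If $y(v)>y(u)$, then $f(e)\ge0.95w(e)$.

Thus no flow leaves $X_i$, and exactly $k$ units enter it. It follows that $\rho_H(X_i)\le k/0.95$. Also, a tolled edge lies on no flow cycle, so it lies on a flow path from $r$ to $t$. Hence its head $v$ satisfies $1\le y(v)\le y(t)$.

Let $b$ be the weight of the edges entering $S$ that are not tolled. Then $k\le f(\delta^-(S))\le\rho_H(S)-0.05b$, so $b\le40\epsilon k\le0.04k$. In particular, the tolled edges entering $S$ weigh at least $0.96k$, the chain is nonempty, and $X_1$ satisfies (1).

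Let $i$ be the largest index satisfying (1), and write $X=X_i$. Let $F$ be the set of tolled edges entering $S$ whose head has potential at most $i$. If $i=y(t)$, then $w(F)\ge0.96k$. Otherwise $X_{i+1}$ fails (1), so $w(F)\ge k/4-b\ge0.21k$. The edges of $F$ have tails of potential less than $i$, so they all enter $X\cup S$.

Since $t\in X\cap S$, the flow shows that $\rho_H(X\cap S)\ge k$. By submodularity,
$$\rho_H(X\cup S)\le k/0.95+(1+2\epsilon)k-k\le1.06k.$$
Every edge that enters $X\setminus D$ in $H-D$ enters $X\cup S$ in $H$. Its head is not in $S$, so it is not in $F$. Therefore
$$\rho_{H-D}(X\setminus D)\le1.06k-0.21k<0.9k.$$
As $H-D$ is $0.9k$-rooted, $X\setminus D$ is empty. ∎

We do not know the index $i$, but we can search for it. Fix a *budget*, meaning an upper bound on either cardinality or volume. A *peeling procedure* starts from a set $Z$ and repeatedly adds to $Z$ a nonempty set $Y\subseteq V(H)\setminus Z$ with $\rho_{H-Z}(Y)<k/2$. It *overflows* as soon as $Z$ exceeds the budget. Otherwise it eventually stops and returns $Z$. Sections 6 and 7 give two such procedures.

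**Lemma 5.3.** *Suppose that $t\in S$, that $S$ is confined to $D$, and that $D$ is within the budget. Given the chain of $t$, $O(\log n)$ runs of any peeling procedure find a returned set $Z\ni t$ with $\rho_{H-Z}(S\setminus Z)\le k/4$.*

*Proof.* A run that starts inside $D$ stays inside $D$. Indeed, if $Z\subseteq D$ and $Y$ is added, then $\rho_{H-D}(Y\setminus D)\le\rho_{H-Z}(Y)<k/2$, so $Y\subseteq D$.

Let $i$ be the index from Lemma 5.2. No run started from $X_j$ with $j\ge i$ overflows. By binary search, find an index $j$ such that the run from $X_j$ does not overflow, and either $j=1$ or the run from $X_{j-1}$ overflows. Then $j\le i$, so the set $Z$ returned from $X_j$ contains $X_i$. Every edge entering $S\setminus Z$ in $H-Z$ enters $S$ and has its head outside $X_i$. Now apply Lemma 5.2(1). ∎

When the hypotheses fail, the chain may be empty or the run from its smallest member may overflow. In those cases the search gives up.

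## 6 $\widehat O(n^2)$ algorithm for maximal $k$-connected partitions

We store an adjacency matrix, the total incoming weight of each vertex, and its incoming edges in a linked list sorted by weight. Under vertex deletions these are maintained in constant time per deleted edge.

### 6.1 Approximate search for small sets

Let $J$ be a graph or network with no parallel edges between non-root vertices. For a size $s$ and a threshold $\theta$, define the network $J[s,\theta]$ as follows. Each vertex keeps its edges from the root and its $2s/\epsilon^2$ heaviest other incoming edges. Its remaining incoming edges are redirected to start at the root. It also receives a new root edge of weight $\epsilon\theta/s$. After merging parallel root edges, this network can be built in $\tilde O(|V(J)|s)$ time.

**Lemma 6.1.** *Let $H=J[s,\theta]$. For all disjoint $X$ and $D$,*
$$\rho_{H-D}(X)\ge\rho_{J-D}(X)+\epsilon\theta|X|/s.$$
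*If $|X|\le s/\epsilon$, then $\rho_H(X)\le(1+\epsilon)\rho_J(X)+\epsilon\theta|X|/s$.*

*Proof.* The first inequality holds because redirecting an edge to the root cannot decrease a cut.

For the second, consider $v\in X$ with redirected edges, and let $a$ be the weight of its lightest kept non-root edge. Its redirected edges from $X$ weigh at most $(s/\epsilon)a$. Its kept edges from outside $X$ weigh at least $(2s/\epsilon^2-s/\epsilon)a\ge(s/\epsilon^2)a$. Sum over $v$. ∎

The procedure **Test$(J,s,\theta)$** applies Theorem 3.2 to $J[s,\theta]$ and takes $\widehat O(|V(J)|s)$ time. If it finds a set $X$ of cut value below $\theta$, it returns $X$. Such a set satisfies $\rho_J(X)<\theta$ and $|X|<s/\epsilon$. Otherwise the test *fails*. In that case $J[s,\theta]$ is $\theta$-rooted, and
$$\rho_J(X)+\epsilon\theta|X|/s\ge(1-\epsilon)\theta\qquad\text{for all nonempty }X.\tag{1}$$
This follows from Lemma 6.1 when $|X|\le s/\epsilon$, and it is trivial for larger $X$.

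**Lemma 6.2.** *Let $\sigma\le n$ be a power of two. Let $H$ be a $k$-rooted network with $q$ vertices and $\tilde O(q\sigma)$ edges, none of them parallel, and let $t\in V(H)$. In $\widehat O(q\sigma)$ time one can compute $Z\ni t$ with $|Z|\le\sigma$, such that w.h.p. $Z$ contains every $S\ni t$ that is confined to a set of at most $\sigma$ vertices.*

*Proof.* Compute the chain of $t$ by Theorem 3.1. We apply Lemma 5.3 with the budget $|Z|\le\sigma$ and the following peeling procedure. (If the search gives up, return $\{t\}$.)

Let $\theta_i=(1/2-i\epsilon)k$. Run Test$(H-Z,2^i,\theta_i)$ for $i=0,1,\dots,\log\sigma$. When a set $Y$ is returned, add it to $Z$ and restart from $i=0$. Stop when all these tests fail.

By (1), if test $i$ fails, then every nonempty set of at most $2^i$ vertices has cut value at least $(1-2\epsilon)\theta_i\ge\theta_{i+1}$ in $H-Z$. So a set returned by test $i+1$ has more than $2^i$ vertices. Finding $Y$ therefore takes $\widehat O(q\min\{|Y|,\sigma\})$ time, and a whole run takes $\widehat O(q\sigma)$ time.

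When a run stops, every nonempty set of at most $\sigma$ vertices has cut value at least $\theta_{1+\log\sigma}>k/4$ in $H-Z$. Lemma 5.3 gives $\rho_{H-Z}(S\setminus Z)\le k/4$, so $S\setminus Z$ is empty. ∎

### 6.2 Exact search for confined sets

Call $G$ *$\sigma$-robust* if $\rho_J(X)+\epsilon k|X|/\sigma\ge0.9k$ for both $J\in\{G,G^{\mathrm{rev}}\}$ and all nonempty $X\subseteq V(G)$.

> **Search$(G,\sigma)$.** For each $J\in\{G,G^{\mathrm{rev}}\}$:
> 1. If Test$(J,\sigma,k)$ returns a set, return it.
> 2. Apply Theorem 4.1 to $H=J[\sigma,k]$.
> 3. For each resulting pair $(t,R)$, apply Lemma 6.2 to $H\langle R\rangle$ and $t$ to obtain $Z$. By one maximum flow in $J\langle Z\rangle$, minimize $\rho_J(X)$ subject to $t\in X\subseteq Z$. If the minimum is below $k$, return $X$.
>
> If nothing is returned, *fail*.

**Lemma 6.3.** *Let $\sigma<\epsilon|V(G)|$ be a power of two. Search$(G,\sigma)$ takes $\widehat O(|V(G)|\sigma)$ time. It returns a removable set of at most $\sigma/\epsilon$ vertices, or fails. W.h.p. the following hold.*

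1. *If it fails, then $G$ is $\sigma$-robust.*
2. *It does not fail if some $D$ with $|D|\le\sigma$ contains a removable set and $G-D$ is $\sigma$-robust.*

*Proof.* The network $J\langle Z\rangle$ is built in $O(|Z|^2)\le O(|R|\sigma)$ time from the matrix and the incoming weights. So a pair $(t,R)$ costs $\widehat O(|R|\sigma)$. The sizes $|R|$ sum to $\tilde O(|V(G)|)$, which gives the running time. Part 1 follows from inequality (1).

For part 2, fix $D$, a direction $J$, and a set $S\subseteq D$ that is violating in $J$. If Step 1 fails for $J$, then $H$ is $k$-rooted. By Lemma 6.1, $\rho_H(S)\le(1+2\epsilon)k$ and $H-D$ is $0.9k$-rooted.

By Theorem 4.1, w.h.p. some pair has $t\in S\subseteq R$. For $X\subseteq R\setminus D$, the cut value in $H\langle R\rangle-(D\cap R)$ is at least $\rho_{H-D}(X)$. Hence $S$ is confined to $D\cap R$ in $H\langle R\rangle$. Lemma 6.2 gives $S\subseteq Z$, so Step 3 finds a violating set. ∎

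### 6.3 Global algorithm and runtime analysis

A *phase* starts with a graph on $n_0\ge2$ vertices. While more than $n_0/2$ vertices remain, it repeats the following steps on the remaining graph $G$.

> 1. Run Search$(G,\sigma)$ for the powers of two $\sigma=1,2,4,\dots$ up to $\epsilon n_0/2$, until one returns a set. Remove that set.
> 2. If all searches fail, compute a minimum cut of $G$. If its value is at least $k$, output $V(G)$ and end the phase. Otherwise remove the side with fewer vertices.

We then recurse on each removed set, and on the remaining vertices unless they were output. The algorithm is correct by Section 3.

**Lemma 6.4.** *W.h.p., Search with parameter $\sigma$ fails at most $n_0/\sigma+1$ times in a phase.*

*Proof.* Each call uses fresh randomness, so we may assume that Lemma 6.3 holds for all calls. Consider two consecutive failures with parameter $\sigma$, on graphs $G$ and $G-D$. The first set removed after the first failure is removable in $G$ and lies in $D$. By Lemma 6.3(1), $G-D$ is $\sigma$-robust. Since the first search failed, Lemma 6.3(2) gives $|D|>\sigma$. ∎

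The search with parameter $1$ runs at most $n_0$ times. The search with parameter $2\sigma$ runs only after a failure with parameter $\sigma$. So each parameter costs $\widehat O(n_0^2)$ in total.

Step 2 runs $O(1/\epsilon)$ times. This follows from Lemma 6.4 for the largest parameter, or from $n_0<2/\epsilon$ if there is no parameter. Thus a phase takes $\widehat O(n_0^2)$ time.

The recursive instances are disjoint and have at most $n_0/2$ vertices each. The total time is therefore $\widehat O(n^2)$, which proves the first bound of Theorem 1.1.

## 7 $\widehat O(m^{7/4})$ algorithm for maximal $k$-connected partitions

In this section the values $d(v)$ stay fixed as vertices are removed. Let $\nu$ be a positive integer and let $\tau=\epsilon k/\nu$. For a graph $J$, define the network $J_\nu$ by rounding every weight down to a multiple of $\tau$ and giving every vertex $v$ a root edge of weight $\tau d(v)$. Then
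$$\max\{\rho_J(X),\ \tau\,\mathrm{vol}(X)\}\le\rho_{J_\nu}(X)\le\rho_J(X)+\tau\,\mathrm{vol}(X),\tag{2}$$
and $(J-D)_\nu=J_\nu-D$. We access $J_\nu$ through the adjacency lists of $J$.

### 7.1 Local algorithm for confined cuts

**Lemma 7.1.** *Let $H=J_\nu-Z$, let $t\in V(H)$, and let $\theta\in\{k/2,k\}$. In deterministic $\tilde O(\nu^2)$ time one can find either a set $X\ni t$ with $\rho_H(X)<\theta$, or a flow of value $\theta$ from $r$ to $t$ that has minimum cost for the tolls of Section 5, together with optimal potentials.*

*Proof.* All capacities and $\theta$ are multiples of $\tau/20$. We make $O(\nu/\epsilon)$ shortest-path augmentations of this amount, starting with zero flow and $y=0$.

Each augmentation runs Dijkstra's algorithm backward from $t$, using reduced costs in the residual graph. It stops when $r$ is settled, say at distance $\ell$. It increases $y(v)$ by $\ell-\mathrm{dist}(v)$ for each settled $v$, and then augments. As usual, this keeps all reduced costs nonnegative. It also keeps $y\ge0$ and $y(r)=0$.

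If $r$ cannot be reached, no residual arc enters the set $X$ of settled vertices. Then $\rho_H(X)$ equals the current flow value, which is below $\theta$.

Call $v$ *full* if the free part of its root edge is saturated. The full vertices have volume at most $k/(0.95\tau)=O(\nu/\epsilon)$. If $v$ is not full, the free arc $(r,v)$ has reduced cost $-y(v)$, which must be zero. So when such a vertex is settled, we may settle $r$ at once. Hence a search scans the edges of full vertices only, and it takes $\tilde O(\nu)$ time. ∎

**Lemma 7.2.** *Suppose $\mathrm{vol}(V(J))\ge\nu/\epsilon$. There is a deterministic $\tilde O(\nu^3)$-time procedure Local$(J,t)$ that returns $\bot$ or a violating set of $J$ that contains $t$ and has volume less than $\nu/\epsilon$. It does not return $\bot$ in either of the following cases.*

1. *Some $X\ni t$ has $\rho_{J_\nu}(X)<k$.*
2. *The vertex $t$ lies in a minimal violating set $S$, and there is $D\supseteq S$ such that $\mathrm{vol}(D)\le\nu$ and $J_\nu-D$ is $0.9k$-rooted.*

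*Proof.* Let $H=J_\nu$. Apply Lemma 7.1 to $t$ with $\theta=k$. If it finds a set, return that set; by (2) it is violating and has volume less than $\nu/\epsilon$. This handles case 1.

Otherwise we have the chain of $t$. Apply Lemma 5.3 with the budget $\mathrm{vol}(Z)\le\nu$ and the following peeling procedure. Whenever a vertex joins $Z$, including at the start, put the heads of its outgoing edges in a queue. For each $u\notin Z$ taken from the queue, apply Lemma 7.1 to $u$ in $H-Z$ with $\theta=k/2$. If it finds a set, add that set to $Z$. Stop when the queue is empty. A run makes at most $\nu$ calls to Lemma 7.1 before it stops or overflows.

For the resulting $Z$, minimize $\rho_J(X)$ subject to $t\in X\subseteq Z$. This is one maximum flow in a network of size $O(\nu)$, and it takes $O(\nu^3)$ time. Return $X$ if it is violating. Return $\bot$ if it is not, or if the search gave up.

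In case 2, inequality (2) shows that $S$ is confined to $D$. So $Y=S\setminus Z$ satisfies $\rho_{H-Z}(Y)\le k/4$. Suppose that $Y$ is nonempty. Since $t\in Z$, the minimality of $S$ gives $\rho_H(Y)\ge\rho_J(Y)\ge k$. Hence some edge of $H$ goes from $Z$ to $Y$.

Choose such an edge whose tail joined $Z$ last, and let $u$ be its head. The vertex $u$ was tested after that tail joined, and by then $Y$ already had cut value at most $k/4$. This test would have added $u$ to $Z$, a contradiction. Thus $S\subseteq Z$, and the final flow finds a violating set. ∎

*Proof of Theorem 1.4.* Take $\nu'=\nu/\epsilon$. By (2), applied to $G-D$, the second hypothesis implies that $G_\nu-D$ is $0.9k$-rooted. Apply Lemma 7.2. ∎

### 7.2 Global algorithm

A phase starts by recomputing the values $d(v)$ for its input graph. Let $M$ be the total volume, and set $\nu=\lceil M^{1/4}\rceil$. If $M<2\nu/\epsilon$, then $M=\tilde O(1)$ and we use Section 6.

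Otherwise, we keep a list of candidates that initially contains every vertex. Whenever a set is removed, its remaining in-neighbors and out-neighbors join the list. As long as the remaining graph $G$ has volume more than $M/2$ and at least $2\nu^2$ vertices, we perform one of the following steps.

> **Local step** (the list is nonempty). Take $t$ off the list. Run Local$(G,t)$ and Local$(G^{\mathrm{rev}},t)$. If either returns a set, remove one such set.
>
> **Global step** (the list is empty).
> 1. Compute a minimum cut of $G$. If its value is at least $k$, output $V(G)$ and end the phase. Otherwise record the cut.
> 2. Choose $\Theta(\log n)$ independent uniformly random sets $Q$ of $\nu$ vertices. For each $J\in\{G,G^{\mathrm{rev}}\}$, apply Theorem 4.1 to $J_\nu$. For each pair $(t,R)$ and each $Q\not\ni t$, minimize $\rho_J(X)$ subject to $t\in X\subseteq R\setminus Q$. Record the cut if its value is below $k$.
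> 3. Take the side of smaller volume of each recorded cut. Go through these sides in turn, and remove what is left of each as one piece.

At the end we recurse on each removed piece. If the remaining graph was not output, we solve it by Section 6 when it has fewer than $2\nu^2$ vertices, and we recurse on it otherwise. No recorded cut splits a $k$-edge-connected subgraph, so the algorithm is correct.

The next lemma justifies the use of Theorem 4.1.

**Lemma 7.3.** *When the list is empty, $J_\nu$ is $k$-rooted for both $J\in\{G,G^{\mathrm{rev}}\}$.*

*Proof.* Suppose $\rho_{J_\nu}(X)<k$. Consider the last deletion of an edge entering $X$, or the start of the phase if there was none. Some $t\in X$ was on the list at that point. When $t$ was examined, Lemma 7.2(1) applied, and $t$ was removed. This is a contradiction. ∎

A violating set can become confined because of removals far away from it, which put none of its vertices on the list. Part 2 of the global step deals with all such sets at once.

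**Lemma 7.4.** *W.h.p., a global step either removes volume at least $\nu$, or removes a vertex from every set of volume at most $\nu$ that was removable when the step began.*

*Proof.* For each $J$, fix a maximal family of disjoint minimal violating sets of volume at most $\nu$. Every violating set of volume at most $\nu$ meets a member of this family.

Let $S$ be a member. By (2) and Theorem 4.1, w.h.p. some pair has $t\in S\subseteq R$. Each $Q$ meets $S$ with probability at most $\nu^2/|V(G)|\le1/2$, so w.h.p. some $Q$ avoids $S$.

The set $X$ computed for this pair and this $Q$ has $\rho_J(X)\le\rho_J(S)<k$. Moreover, $S\subseteq X$. Otherwise, minimality of $S$ gives $\rho_J(X\cap S)\ge k>\rho_J(S)$, and submodularity gives $\rho_J(X\cup S)<\rho_J(X)$, contrary to the choice of $X$.

So the step removes either $X\supseteq S$ or $V(G)\setminus X\supseteq Q$. In the second case it removes volume at least $\nu$. A union bound over the at most $2n$ members completes the proof. ∎

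### 7.3 Runtime analysis

**Lemma 7.5.** *W.h.p., a phase has $O(M/\nu)$ global steps.*

*Proof.* Let three consecutive global steps begin at times $a<b<c$. We claim that volume at least $\nu$ is removed between $a$ and $c$. Suppose not.

The step at time $b$ removes a removable set. That set contains a minimal violating set $S$ in some direction $J$, and $\mathrm{vol}(S)<\nu$. All of $S$ survived the step at time $a$, so by Lemma 7.4 it was not violating then. Hence an edge with head in $S$ was deleted between $a$ and $b$.

The last such deletion puts a vertex $t\in S$ on the list, and $t$ is examined at a later time $b'<b$. The cut values of the subsets of $S$ do not change between $b'$ and $b$. So $S$ is a minimal violating set at time $b'$.

Let $D$ be the set of vertices removed between $b'$ and $c$. Then $S\subseteq D$ and $\mathrm{vol}(D)<\nu$. By Lemma 7.3 at time $c$, the network $J_\nu$ of time $b'$ becomes $k$-rooted when $D$ is deleted. By Lemma 7.2(2), the vertex $t$ was removed at time $b'$. This contradicts $t\in S$. ∎

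A phase has $O(M)$ local steps, each taking $\tilde O(\nu^3)$ time. A global step takes $\widehat O(M)$ time, because the sets $R$ have total volume $\tilde O(M)$. The smaller side of a recorded cut $X$ can be listed in $O(\mathrm{vol}(X))$ time. The final call to Section 6, if any, takes $\widehat O(\nu^4)=\widehat O(M)$ time. So a phase takes
$$\widehat O(M\nu^3+M^2/\nu)=\widehat O(M^{7/4})$$
time. Each recursive instance has volume at most $M/2$, and their volumes sum to at most $M$. The total time is $\widehat O(m^{7/4})$.

Running whichever of the two algorithms has the smaller bound completes the proof of Theorem 1.1. ∎

## 8 Lower bound for directed local cuts

*Proof of Theorem 1.3.* Let $h\ge1$ and $n=k=2^{h+1}$. Take a complete binary tree of depth $h$ whose root is the seed $x$, and add one more vertex $z$. The edges are as follows.

- Each parent has an edge of weight $k$ to each child.
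- Each vertex at depth $i\ge1$ has an edge of weight $k/2^i$ to its parent.
- Each tree vertex has an edge of weight $k$ to $z$.
- The vertex $z$ has an edge of weight $k/2^h=2$ to each leaf.

Consider a nonempty proper vertex set $X$. If $X$ contains $z$, or contains a tree vertex but not its parent, then an edge of weight $k$ enters $X$. Otherwise $X$ is a subtree containing $x$, and $\rho(X)=k$. Indeed, $\rho(\{x\})=k$, and adding a child at depth $i$ replaces entering weight $k/2^i$ by the same amount.

Now choose a leaf $\ell$ uniformly at random and lower the weight of $(z,\ell)$ to $1$. Keep the order of all adjacency lists fixed. The violating sets are exactly the subtrees that contain both $x$ and $\ell$. In particular, the path from $x$ to $\ell$ is a minimal violating set of volume $O(h)$.

Each query reveals the weight of at most one edge $(z,\ell')$. Fix the random bits of an algorithm that makes $q$ queries, and consider its run on the unmodified graph. On the modified graph it behaves identically unless that run queries $(z,\ell)$. So it can succeed only if $\ell$ is among the at most $q$ queried leaves or the at most $n/10$ output vertices of that run. There are $n/2$ leaves, so the success probability is at most $(q+n/10)/(n/2)$. Hence $q=\Omega(n)$. ∎

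## 9 Computing exact edge strengths

*Proof of Corollary 1.2.* We use the standard recursion by restriction and contraction (see, e.g., [CS26]). An instance is a graph $G'$ together with integers $a<b$ such that all strengths in $G'$ lie in $[a,b)$. We start with $G$, $a=0$ and $b=w(E)+1$. If $b=a+1$, every edge has strength $a$. Otherwise, set $k=\lfloor(a+b)/2\rfloor$ and compute the maximal $k$-edge-connected partition $\mathcal P$ of $G'$.

An edge inside a part $P$ has strength at least $k$. It has the same strength in $G'[P]$, because every $k'$-edge-connected subgraph with $k'\ge k$ lies inside one part. We recurse on each $G'[P]$ with the range $[k,b)$.

An edge between two parts has strength less than $k$. It has the same strength in the contracted graph $G'/\mathcal P$. To see this, let $k'\le k$. Every maximal $k'$-edge-connected subgraph is a union of parts. Such a union is $k'$-edge-connected if and only if its contraction is, since a cut of value below $k$ cannot split a part. We recurse on $G'/\mathcal P$, with parallel edges merged, and the range $[a,k)$.

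The recursion has depth $O(\log n)$. At each depth the instances satisfy $\sum_i m_i\le m$ and $\sum_i(n_i-1)\le n-1$. After discarding isolated vertices, Theorem 1.1 solves all of them in $\widehat O(\min\{n^2,m^{7/4}\})$ time. ∎
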